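# Proof of the fundamental limits on the static hyperpolarizabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzyk's limits on the first and second hyperpolarizabilities are proved without the three-level ansatz or any truncation of the sum rules. For every nonrelativistic many-electron Hamiltonian with a nondegenerate, gapped ground state, the intrinsic hyperpolarizabilities are shown to satisfy $|\beta_{\rm int}|<0.74$ and $-0.162<\gamma_{\rm int}<0.85$. This excludes the many-state catastrophe and establishes that the three-level values cannot be approached. The bound on $\beta_{\rm int}$ lies within about 4% of the value $0.709$ found by numerical optimization of potentials. Universal limits are also shown to exist at every order $k$, and their growth is determined to be $(3/4)^k k!$ on the exponential scale.

## 1 Introduction

A central question of molecular nonlinear optics is how large the response of a quantum system to an electric field can be. In a static field $\mathcal E$, the dipole moment along the field has the expansion $p_0+\alpha\mathcal E+\beta\mathcal E^2+\gamma\mathcal E^3+\cdots$. For $N$ electrons with lowest excitation energy $E_{10}$, the Thomas–Reiche–Kuhn (TRK) sum rule gives at once $\alpha\le e^2\hbar^2N/(mE_{10}^2)$.

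In 2000, Kuzyk proposed corresponding limits on the hyperpolarizabilities $\beta$ and $\gamma$ [1, 2]. With

$$\beta_{\max}=3^{1/4}\Big(\frac{e\hbar}{\sqrt m}\Big)^3\frac{N^{3/2}}{E_{10}^{7/2}},\qquad \gamma_{\max}=4\Big(\frac{e\hbar}{\sqrt m}\Big)^4\frac{N^2}{E_{10}^5},\tag{1.1}$$

the intrinsic quantities $\beta_{\rm int}=\beta/\beta_{\max}$ and $\gamma_{\rm int}=\gamma/\gamma_{\max}$ should obey

$$|\beta_{\rm int}|\le1,\qquad -\tfrac14\le\gamma_{\rm int}\le1.\tag{1.2}$$

These limits have become a standard scale for comparing chromophores (see the reviews [3, 4]).

The lower limit on $\gamma_{\rm int}$ is elementary. The other two were derived from the three-level ansatz, according to which only three states matter in an optimal system, and from a selection of truncated sum rules. This procedure was questioned by Champagne and Kirtman [5]. Shafei and Kuzyk later found that, when more levels are admitted, it yields a limit that diverges with their number [6]. They called this the many-state catastrophe, asked whether any well-defined limit exists, and suggested that the ansatz might be unprovable.

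Meanwhile, numerical optimization of potentials repeatedly produced $|\beta_{\rm int}|\le0.709$ [7, 8] and $-0.15\lesssim\gamma_{\rm int}\lesssim0.60$ [9]. Random sampling of matrix elements subject to the diagonal sum rules, on the other hand, gave values of $\beta_{\rm int}$ approaching 1 [10]. Whether some Hamiltonian falls in this "limit gap" was listed as an outstanding problem in [4]. Lytel, Mossman, Crowell and Kuzyk addressed it by filtering random samples with the off-diagonal sum rules and extrapolating [11]. That work is numerical and, to our knowledge, no finite bound on $|\beta_{\rm int}|$ or upper bound on $\gamma_{\rm int}$ has been proved for general Hamiltonians.

Our first aim is to prove both (1.2) and the existence of the limit gap. For any number of interacting electrons, in any dimension and in arbitrary static scalar and vector potentials, subject only to conditions (i)–(iii) of section 2, we show that

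$$|\beta_{\rm int}|<0.74,\qquad -0.162<\gamma_{\rm int}<0.85.\tag{1.3}$$

Our second aim is to treat all orders. Let $\Gamma_k$ be the supremum, over the same systems, of the modulus of the $k$th Stark coefficient $c_k$ in the units of section 2. We show that

$$\Gamma_k<\infty\ \text{ for all }k\ge2,\qquad \limsup_{k\to\infty}\big(\Gamma_k/k!\big)^{1/k}=\tfrac34.\tag{1.4}$$

Several ingredients come from earlier work. We use the perturbed wavefunction in place of a sum over states, following Dalgarno and Lewis [12], as Wiggers and Petschek did for $\beta$ in one dimension [13]. Off-diagonal sum rules were used to eliminate matrix elements in [14]. Combining commutator identities with positivity is the principle of universal eigenvalue inequalities [15] and of the quantum-mechanical bootstrap [16]. The new step is to apply the sum rules to the ground state and its first-order correction together. This reduces each bound in (1.3) to an inequality for one explicit function on $[0,1]$.

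Section 2 sets up the problem and derives the sum rules. The first and second hyperpolarizabilities are bounded in sections 3 and 4, and higher orders are treated in section 5. Section 6 concludes. Decay estimates and polynomial identities are collected in two appendices.

## 2 Hyperpolarizabilities and sum rules

### 2.1 Hamiltonians and Stark coefficients

We measure energies from the ground state in units of $E_{10}$, and lengths in units of $\hbar/\sqrt{2mE_{10}}$. For a field along the unit vector $\mathbf n$, put

$$x=-N^{-1/2}\sum_{j=1}^N\mathbf n\cdot\mathbf r_j+\text{const},$$

so that $|\nabla x|=1$ on the configuration space $\Omega\subset\mathbb R^{dN}$. The Hilbert space is a closed subspace of $L^2(\Omega;\mathbb C^s)$, for instance that of antisymmetric spinor wavefunctions, with scalar product $(\cdot,\cdot)$. We assume the following.

(i) The Hamiltonian $H$ is defined by a closed, semibounded form with dense domain $\mathcal Q$,

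$$q(u,v)=\int_\Omega\overline{(\nabla-{\rm i}\mathbf A)u}\cdot(\nabla-{\rm i}\mathbf A)v+\mathcal V(u,v).$$

(ii) For every bounded real Lipschitz function $g$, multiplication by $g(x)$ preserves $\mathcal Q$, and $\mathcal V(gu,v)=\mathcal V(u,gv)$.

(iii) The bottom of the spectrum is a simple eigenvalue, separated from the rest of the spectrum by $E_{10}>0$.

Conditions (i) and (ii) allow Coulomb and other local interactions, magnetic and Zeeman terms, and Dirichlet, Neumann or Robin walls. Continuous spectrum is permitted.

Let $\psi$ be the normalized ground state, $P$ the projector on it and $Q=1-P$. In our units, $H\psi=0$ and $H\ge Q$. The reduced resolvent $T=H^{-1}Q$ therefore satisfies $0\le T\le1$.

Let $\mathcal D$ be the set of $u$ such that ${\rm e}^{\theta|x|}u\in\mathcal Q$ for some $\theta>0$. As shown in appendix A, $\mathcal D$ contains $\psi$ and is invariant under $x$ and $T$, so all vectors used below belong to $\mathcal Q$. We fix the constant in $x$ by $(\psi,x\psi)=0$ and put

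$$\xi=x\psi,\qquad\phi=T\xi.$$

Write the Rayleigh–Schrödinger series for the ground-state energy of $H-Fx$ as $-\varepsilon$, where $\varepsilon=\sum_{k\ge2}c_kF^k$. Projecting the eigenvalue equation with $P$ and $Q$ gives the identity of formal series

$$\varepsilon=\sum_{k\ge2}b_k(\varepsilon)F^k,\qquad b_k(\varepsilon)=\big(\psi,x(T_\varepsilon x)^{k-1}\psi\big),\qquad T_\varepsilon=\sum_{j\ge0}(-\varepsilon)^jT^{j+1}.\tag{2.1}$$

In particular,

$$c_2=(\xi,\phi),\qquad c_3=(\phi,x\phi),\qquad c_4=(x\phi,Tx\phi)-c_2\|\phi\|^2,\tag{2.2}$$

which are the usual sum-over-states expressions.

Up to a constant, the dipole operator is $\ell x$ with $\ell=e\hbar\sqrt{N/(2mE_{10})}$. Hence $\beta=3c_3\ell^3/E_{10}^2$ and $\gamma=4c_4\ell^4/E_{10}^3$, that is,

$$\beta_{\rm int}=3^{3/4}\,2^{-3/2}\,c_3,\qquad\gamma_{\rm int}=\tfrac14c_4.\tag{2.3}$$

### 2.2 Sum rules

For $u,v\in\mathcal D$, the Leibniz rule and condition (ii) give the TRK identity in the form

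$$q(x^2u,v)-2q(xu,xv)+q(u,x^2v)=-2(u,v).\tag{2.4}$$

At fixed $k=j+l$, the second difference of $q(x^ju,x^lv)$ with respect to $j$ is therefore the constant $-2(u,x^{k-2}v)$. It follows that, for $j,l\ge1$,

$$q(x^ju,x^lv)=\frac jk\,q(x^ku,v)+\frac lk\,q(u,x^kv)+jl\,(u,x^{k-2}v).\tag{2.5}$$

Let us introduce $[u,v]={\rm Re}\,q(u,v)$ and the moments

$$\rho_k=(\psi,x^k\psi),\qquad\sigma_k={\rm Re}\,(\psi,x^k\phi),\qquad\kappa_k=(\phi,x^k\phi).$$

Since $H\psi=0$ and $H\phi=x\psi$, equation (2.5) yields

$$\begin{aligned}
[x^j\psi,x^l\psi]&=jl\,\rho_{k-2},\\
[x^j\psi,x^l\phi]&=\tfrac jk\,\rho_{k+1}+jl\,\sigma_{k-2},\\
[x^j\phi,x^l\phi]&=\sigma_{k+1}+jl\,\kappa_{k-2}.
\end{aligned}\tag{2.6}$$

The space $\mathcal Q_0=\mathcal Q\cap\psi^\perp$ is a real Hilbert space with scalar product $[\cdot,\cdot]$. On it we have $[u,Tv]={\rm Re}\,(u,v)$, so $T$ is again self-adjoint with $0\le T\le1$. By (2.6), $[\xi,\xi]=1$. There is thus a probability measure $\mu$ on $[0,1]$ such that

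$$[f(T)\xi,g(T)\xi]=\int f(t)g(t)\,d\mu(t)$$

for real continuous $f$ and $g$. Physically, $\mu$ is the distribution of oscillator strength in the variable $t=E_{10}/E_{n0}$. Its moments $\mu_k=\int t^kd\mu$ include

$$\mu_1=\rho_2,\qquad\mu_2=\sigma_1=c_2,\qquad\mu_3=\kappa_0,$$

and they satisfy $1\ge\mu_1\ge\mu_2\ge\mu_3$.

Only four further vectors will be needed, namely

$$y=Qx\phi,\qquad z=Qx^2\psi,\qquad Y=Qx^2\phi,\qquad Z=Qx^3\psi.$$

Their products with $\xi$ follow from (2.6) and $\rho_1=\sigma_0=0$. Their products with $T\xi$ and $T^2\xi$ follow from $[u,Tv]={\rm Re}\,(u,v)$. The results are

$$\begin{array}{c|ccc}
v&[v,\xi]&[v,T\xi]&[v,T^2\xi]\\\hline
y&\tfrac12\rho_3&\sigma_2&c_3\\
z&0&\rho_3&\sigma_2\\
Y&2\mu_2+\tfrac13\rho_4&\sigma_3&\kappa_2\\
Z&3\mu_1&\rho_4&\sigma_3
\end{array}\tag{2.7}$$

We also have $[y,Tz]=\sigma_3-\mu_1\mu_2$ and $[Y,TZ]=\sigma_5-\sigma_2\rho_3$. Together with (2.6), this gives

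$$[z,z]=4\mu_1,\qquad[y,y]-[y,Tz]=\mu_3+\mu_1\mu_2,\tag{2.8}$$

$$[Z,Z]=9\rho_4,\qquad[Y,Y]-[Y,TZ]=4\kappa_2+\sigma_2\rho_3.\tag{2.9}$$

### 2.3 A basic inequality

The left-hand sides of (2.8) and (2.9) have the same structure, so one inequality serves for both. Let $u,v\in\mathcal Q_0$ and $0<w<\lambda$. Let $f$ and $g$ be real polynomials, and put $h=g+\frac12tf$. Then

$$[u,f(T)\xi]+[v,g(T)\xi]\le w\big([u,u]-[u,Tv]\big)+\frac\lambda4[v,v]+\int\Big(\frac{f^2}{4w}+\frac{h^2}{\lambda-wt^2}\Big)d\mu.\tag{2.10}$$

To see this, set $\tilde u=u-\frac12Tv$, so that the left-hand side becomes $[\tilde u,f(T)\xi]+[v,h(T)\xi]$. Since $\lambda-wT^2$ is strictly positive, completing squares gives

$$[\tilde u,f(T)\xi]\le w[\tilde u,\tilde u]+\int\frac{f^2}{4w}\,d\mu,$$

$$[v,h(T)\xi]\le\frac14[v,(\lambda-wT^2)v]+\int\frac{h^2}{\lambda-wt^2}\,d\mu.$$

The terms in $[v,T^2v]$ cancel in the sum, and (2.10) follows.

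In the next two sections, the coefficients are chosen so that all unknown moments cancel, and the remaining freedom is used to make the bounds small. All decimal coefficients are exact.

## 3 Limit on the first hyperpolarizability

In (2.10), let us take $u=y$, $v=z$, $w=0.04$, $\lambda=0.55$ and

$$f=t^2-1.05t+0.125,\qquad g=1.05t^2-0.0625t-0.67.$$

By (2.7), the terms in $\sigma_2$ and $\rho_3$ cancel and the left-hand side is exactly $c_3$. On the right-hand side we use (2.8) and Chebyshev's inequality $\mu_1\mu_2\le\mu_3$. This gives $c_3\le\int\Pi_1\,d\mu$, where

$$\Pi_1(t)=0.55t+0.08t^3+6.25\,(t^2-1.05t+0.125)^2+\frac{(0.5t^3+0.525t^2-0.67)^2}{0.55-0.04t^2}.\tag{3.1}$$

It is checked in appendix B that

$$\Pi_1(t)\le0.915-9t(1-t)(t-0.34)^2,\qquad0\le t\le1.\tag{3.2}$$

Replacing $x$ by $-x$ changes the sign of $c_3$ and leaves $\mu$ unchanged. We therefore obtain

$$|c_3|+9\int t(1-t)(t-0.34)^2\,d\mu\le0.915.\tag{3.3}$$

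By (2.3), $|\beta_{\rm int}|<0.738$, which proves the first inequality in (1.3).

Equation (3.3) also provides a rigorous counterpart of the three-level ansatz. The integral on its left must be small when $|\beta_{\rm int}|$ is close to the bound. The oscillator strength is then concentrated near $E_{10}$, near $3E_{10}$, and at high energies.

An exactly solvable example shows that the bound cannot be lowered very far. Before rescaling to unit gap, consider

$$H=-\frac{d^2}{dr^2}+\frac{35}{4r^2}-\frac7{2r}+\frac14,\qquad r>0.$$

This radial Coulomb problem has ground state $\psi\propto r^{7/2}{\rm e}^{-r/2}$ and gap $8/81$. Here $x=r-8$ and $\phi=\frac12(r^2-72)\psi$, so $(\phi,x\phi)=2736$. After rescaling, $c_3=2736\,(8/81)^{7/2}$ and $\beta_{\rm int}>0.667$. The piecewise linear potentials of [8] give the numerical value $0.708951$.

## 4 Limits on the second hyperpolarizability

By (2.2), the quantity to be estimated is

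$$c_4=(y,Ty)-\mu_2\mu_3.\tag{4.1}$$

### 4.1 Upper limit

Since $T\le1$, we have $(y,Ty)\le\|y\|^2=\kappa_2-\mu_2^2$. Using $\mu_2\ge\mu_3$ and then a tangent line to a parabola, we get

$$c_4\le\kappa_2-\tfrac12(\mu_2+\mu_3)^2\le\kappa_2-1.3(\mu_2+\mu_3)+0.845.\tag{4.2}$$

To bound $\kappa_2$, we apply (2.10) with $u=Y$, $v=Z$, $w=0.0125$, $\lambda=0.28$ and

$$f=1.05t^2-t+0.03,\qquad g=t^2+0.62t-0.83.$$

By (2.7), the left-hand side is

$$1.05\kappa_2+0.63\rho_4+0.06\mu_2-2.49\mu_1.$$

By (2.9), the terms preceding the integral on the right-hand side add up to

$$0.05\kappa_2+0.63\rho_4+0.0125\,\sigma_2\rho_3.$$

The moment $\rho_4$ therefore drops out.

The product $\sigma_2\rho_3$ is easily controlled. Since $[z,\xi]=0$, we may write $\rho_3=[z,(T-\frac12)\xi]$ and $\sigma_2=[z,(T^2-\frac12)\xi]$. As $[z,z]\le4$, both have modulus at most 1.

Combining these results with (4.2) leads to $c_4\le0.8575+\int\Pi_2\,d\mu$, where

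$$\begin{aligned}\Pi_2(t)={}&2.49t-1.36t^2-1.3t^3+20\,(1.05t^2-t+0.03)^2\\&+\frac{(0.525t^3+0.5t^2+0.635t-0.83)^2}{0.28-0.0125t^2}.\end{aligned}\tag{4.3}$$

Appendix B shows that $\Pi_2\le2.54$ on $[0,1]$. Hence $c_4\le3.3975$ and $\gamma_{\rm int}<0.85$.

### 4.2 Lower limit

Discarding the first term of (4.1) gives Kuzyk's value $\gamma_{\rm int}\ge-\frac14$. To improve on it, we keep part of that term:

$$(y,Ty)=[Ty,Ty]\ge0.4\,[Ty,z]-0.04\,[z,z]=0.4\,(\sigma_3-\mu_1\mu_2)-0.16\,\mu_1.\tag{4.4}$$

We need a lower bound on $\sigma_3$. By (2.7) and (2.9), the vector $R=Z-\frac92T\xi+\frac32\mu_1\xi$ satisfies

$$[R,\xi]=0,\qquad[R,R]=\tfrac{81}4\mu_2-\tfrac94\mu_1^2.$$

It follows that

$$\sigma_3-\tfrac92\mu_3+\tfrac32\mu_1\mu_2=[R,(T^2-\mu_2)\xi]\ge-\tfrac1{27}[R,R]-\tfrac{27}4(\mu_4-\mu_2^2).$$

Inserting this in (4.4) and (4.1), we arrive at

$$c_4\ge-0.16\mu_1-0.3\mu_2+1.8\mu_3-2.7\mu_4+\Big\{2.7\mu_2^2+\tfrac1{30}\mu_1^2-\mu_2(\mu_1+\mu_3)\Big\}.\tag{4.5}$$

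Put $\Delta=\mu_1-2\mu_2+\mu_3=\int t(1-t)^2d\mu\ge0$. Then $\mu_2(\mu_1+\mu_3)\le2\mu_2^2+\Delta$. Since $\mu_1\ge\mu_2$, the expression in braces is at least

$$\tfrac{11}{15}\mu_2^2-\Delta\ge1.25\mu_2-0.533-\Delta.$$

Equation (4.5) thus gives $c_4\ge-0.533+\int\Pi_3\,d\mu$, where

$$\Pi_3(t)=-2.7t^4+0.8t^3+2.95t^2-1.16t.\tag{4.6}$$

By appendix B, $\Pi_3\ge-0.113$ on $[0,1]$. Hence $c_4\ge-0.646$ and $\gamma_{\rm int}>-0.162$, which completes the proof of (1.3).

The direction $\mathbf n$ was arbitrary and the static tensors are fully symmetric. By a theorem of Banach [17], a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. All Cartesian components therefore obey $|\beta_{ijk}|<0.74\,\beta_{\max}$ and $|\gamma_{ijkl}|<0.85\,\gamma_{\max}$.

## 5 Limits at higher orders

Factorial growth of Stark coefficients is well known for particular systems, such as the hydrogen atom [18]. We now prove the uniform statement (1.4).

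We will twice use the following standard fact about factorially divergent series, whose proof is recalled in appendix A. Suppose that the functions $b_k(\varepsilon)$, $k\ge1$, are analytic for $|\varepsilon|\le\delta$ and bounded there by $C\Lambda^kk!$. Then the formal solution $\varepsilon=\sum_{k\ge1}c_kF^k$ of $\varepsilon=\sum_kb_k(\varepsilon)F^k$ satisfies

$$|c_k|\le\delta\,{\rm e}^{4C/\delta}\Lambda^kk!.\tag{5.1}$$

### 5.1 Upper bound

Fix $0<\theta_0<1$ and $\eta>0$, and introduce the weights $W_\theta=\exp\big(\theta\,(|x|-L)_+\big)$. Appendix A provides constants $L$ and $\delta>0$, depending only on $\theta_0$ and $\eta$, such that for $|\theta|\le\theta_0$ and $|\varepsilon|\le\delta$,

$$\|W_\theta\psi\|\le2,\qquad\|W_\theta T_\varepsilon u\|\le\frac{(1+\eta)^2}{1-\theta^2}\,\|W_\theta u\|.\tag{5.2}$$

Choose $\theta_0>\theta_1>\dots>\theta_k=-\theta_0$ and put $d_j=\theta_{j-1}-\theta_j$. Pointwise, we have

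$$|x|\,W_{\theta_j}\le\Big(L+\frac1{{\rm e}\,d_j}\Big)W_{\theta_{j-1}}.$$

In the expression (2.1) for $b_k$, we lower the exponent by one step at each factor $x$. Since $W_{\theta_k}^{-1}=W_{\theta_0}$, the result is

$$|b_k(\varepsilon)|\le4(1+\eta)^{2k}\prod_{j=1}^k\frac{L+({\rm e}\,d_j)^{-1}}{1-\theta_j^2}.\tag{5.3}$$

Let $S=\int_{-\theta_0}^{\theta_0}(1-\theta^2)\,d\theta$, and choose the $\theta_j$ so that they divide this integral into $k$ equal parts. Then, uniformly in $j$,

$$d_j=O(k^{-1}),\qquad d_j(1-\theta_j^2)=S/k+O(k^{-2}).$$

Each factor in the product (5.3) is therefore $\frac k{{\rm e}S}\big(1+O(k^{-1})\big)$. As $(k/{\rm e})^k\le k!$, we obtain

$$|b_k(\varepsilon)|\le C\Lambda^kk!,\qquad\Lambda=(1+\eta)^2/S,$$

with $C$ independent of $k$ and of the system.

By (5.1), all the $\Gamma_k$ are finite and the upper limit in (1.4) is at most $\Lambda$. When $\eta\to0$ and $\theta_0\to1$, we have $S\to\frac43$ and $\Lambda\to\frac34$.

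### 5.2 Optimality

Consider the half-line $r>0$ with the form

$$q(u,u)=\int_0^\infty\big(|u'|^2+|u|^2\big)\,dr-|u(0)|^2.$$

The ground state is $\sqrt2\,{\rm e}^{-r}$, the rest of the spectrum is $[1,\infty)$, and $x=r-\frac12$. We perturb by $-Fr$, which only adds a first-order term $c_1=\frac12$ to $\varepsilon=\sum_kc_kF^k$.

For the perturbed eigenfunction $\Psi$, the function $U=-\Psi'/\Psi$ must satisfy

$$U^2-U'=s,\qquad s=1+\varepsilon-Fr,\qquad U(0)=1.$$

The differential equation is formally solved by

$$U=s^{1/2}\Big(1-\sum_{n\ge1}a_nF^ns^{-3n/2}\Big),$$

where

$$a_1=\frac14,\qquad a_n=\frac{3n-4}4\,a_{n-1}+\frac12\sum_{j=1}^{n-1}a_ja_{n-j}\quad(n\ge2).$$

When expanded in $F$, the corresponding $\Psi$ has coefficients of the form of a polynomial times ${\rm e}^{-r}$. The condition $U(0)=1$ thus determines the Rayleigh–Schrödinger series. All the $a_n$ are positive and $a_n\ge\frac{3n-4}4a_{n-1}$, whence

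$$\liminf_{n\to\infty}\,(a_n/n!)^{1/n}\ge\tfrac34.\tag{5.4}$$

Put $G=F(1+\varepsilon)^{-3/2}$ and $a=\sum_na_nG^n$. The boundary condition reads $1+\varepsilon=(1-a)^{-2}$, so that $F=G(1-a)^{-3}$ and

$$a=\frac{(1-a)^2}{2-a}\,\varepsilon=\sum_{k\ge1}c_k\,\frac{(1-a)^{2-3k}}{2-a}\,G^k.$$

Suppose that $|c_k|\le C\Lambda^kk!$ for some $\Lambda<\frac34$. Applying (5.1) to the last equation gives $a_n\le C'\big(\Lambda(1-\delta)^{-3}\big)^nn!$ for every $0<\delta<1$, with $C'$ depending on $\delta$. For small $\delta$, this contradicts (5.4). The proof of (1.4) is complete.

## 6 Conclusion

We have proved Kuzyk's limits on the static first and second hyperpolarizabilities for many-electron Hamiltonians with a nondegenerate, gapped ground state. The proof uses the exact sum rules and makes no assumption on the number of contributing states. The divergent spectra of [6], as well as the samples with $\beta_{\rm int}$ close to 1 of [10], therefore cannot come from such a Hamiltonian.

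We have also shown that the limits (1.2) are not sharp, and that the excitation gap alone bounds the response at every order, with the optimal growth rate $\frac34$.

We have not determined the best constants at third and fourth order. Our bounds $0.74$, $-0.162$ and $0.85$ are to be compared with the numerical values $0.709$, $-0.15$ and $0.60$, whose exact optimality remains open. Including further vectors $x^j\psi$ and $x^j\phi$ may narrow these intervals. The upper bound on $\gamma_{\rm int}$ could probably be improved by avoiding the estimate $(y,Ty)\le\|y\|^2$. Frequency-dependent susceptibilities below the first resonance would be another natural subject for this approach.

## Appendix A. Decay estimates and formal series

This appendix justifies the use of the space $\mathcal D$ and proves (5.1) and (5.2). The decay estimates follow the methods of Combes and Thomas [19], Agmon [20], and Gromov and Milman [21]. What matters here is that the constants do not depend on the system.

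For a bounded positive Lipschitz function $g$ of $x$ with bounded inverse, the Leibniz rule and condition (ii) give

$${\rm Re}\,q(gv,g^{-1}v)=q(v,v)-\|(g'/g)v\|^2.\tag{A.1}$$

We begin with the ground state. Let $0<\theta<1$ and $g=\exp(\theta\min(|x|,M))$. Equation (A.1) with $v=g\psi$ yields $q(g\psi,g\psi)\le\theta^2\|g\psi\|^2$. Since $H\ge Q$, we get

$$\sqrt{1-\theta^2}\,\|g\psi\|\le(\psi,g\psi)\le{\rm e}^{\theta L}+\|1_{|x|>L}\psi\|\,\|g\psi\|.\tag{A.2}$$

For large $L$, this bounds $\|g\psi\|$ and $q(g\psi,g\psi)$ uniformly in $M$. As $q$ is closed, ${\rm e}^{\theta|x|}\psi\in\mathcal Q$, so $\psi\in\mathcal D$.

The space $\mathcal D$ is invariant under $x$, because $x\,{\rm e}^{-\theta|x|}$ is bounded and Lipschitz. For $u,v\in\mathcal D$, write $u={\rm e}^{-\theta|x|}u_1$ and $v={\rm e}^{-\theta|x|}v_1$ with $u_1,v_1\in\mathcal Q$. Condition (ii) then shows that $\mathcal V(x^ju,x^lv)$ depends only on $j+l$, as required for (2.4).

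Once $x$ has been centred, we have $\|x\psi\|^2\le q(\xi,\xi)=1$, hence $\|1_{|x|>L}\psi\|\le1/L$. Equation (A.2) now gives

$$\|{\rm e}^{\theta|x|}\psi\|\le C(\theta),\tag{A.3}$$

where $C(\theta)$ depends only on $\theta$.

We turn to the resolvent. Fix $\theta_0<1$ and $0<\tau<(1-\theta_0^2)/3$. Let $W$ be the weight $W_\theta$, $|\theta|\le\theta_0$, with $(|x|-L)_+$ truncated at $M$. By (A.3), applied with an exponent between $\theta_0$ and 1, we can choose $L$ depending only on $\theta_0$ and $\tau$ so that $\|(W^{\pm1}-1)\psi\|\le\tau$. Then

$$\|W\psi\|\le2,\qquad\|WPW^{-1}-P\|\le3\tau,\qquad\|WQu\|\le(1+3\tau)\|Wu\|.$$

Put $v=WTu$. From $(H+P)Tu=Qu$, equation (A.1) and $H+P\ge1$, we find

$$\begin{aligned}{\rm Re}\,(v,WQu)&\ge q(v,v)+(v,Pv)-(\theta^2+3\tau)\|v\|^2\\&\ge(1-\theta^2-3\tau)\big\{q(v,v)+(v,Pv)\big\}.\end{aligned}$$

The expression in braces is at least $\|v\|^2$. If $W_\theta u$ is square integrable, letting $M\to\infty$ therefore gives $W_\theta Tu\in\mathcal Q$ and

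$$\|W_\theta Tu\|\le\frac{1+3\tau}{1-\theta^2-3\tau}\,\|W_\theta u\|.$$

In particular, $T$ preserves $\mathcal D$.

For $\tau$ small enough, the last constant is at most $(1+\eta)/(1-\theta^2)$. The series (2.1) for $T_\varepsilon$ then converges in the weighted norm for $|\varepsilon|\le\delta=\eta(1-\theta_0^2)/(1+\eta)^2$, and summing it gives (5.2).

It remains to prove (5.1). By Lagrange inversion, $c_k$ is the sum over $n=1,\dots,k$ of $1/n$ times the coefficient of $\varepsilon^{n-1}F^k$ in $\big(\sum_jb_j(\varepsilon)F^j\big)^n$. Cauchy's estimate gives

$$|c_k|\le\Lambda^k\sum_{n=1}^k\delta^{1-n}C^n\sum_{\substack{k_1+\dots+k_n=k\\k_i\ge1}}k_1!\cdots k_n!.$$

Separating the two extreme terms shows that $\sum_{j=1}^{k-1}j!\,(k-j)!\le4(k-1)!$. By induction on $n$, the inner sum above is then at most

$$4^{n-1}(k-n+1)!\le4^{n-1}k!/n!.$$

Summation over $n$ gives (5.1).

## Appendix B. Bounds on $\Pi_1$, $\Pi_2$ and $\Pi_3$

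Here we verify the three inequalities used in sections 3 and 4. Throughout, $0\le t\le1$.

Expanding (3.1) gives

$$(0.55-0.04t^2)(0.915-\Pi_1)=0.0006390625+0.00075625\,t+t(1-t)\,p_1,$$

where

$$\begin{aligned}p_1&=1.0468t^3+4.4218t^2-3.379325t+0.5990875\\&=(1.0468t+4.95)(t-0.34)^2+0.183624t^2-0.13433508t+0.0268675.\end{aligned}$$

The last three terms add up to at least $0.18t^2-0.135t+0.026$, which has negative discriminant. Hence $p_1\ge4.95(t-0.34)^2$. Division by $0.55-0.04t^2$, which lies in $(0,0.55]$, proves (3.2).

Expanding (4.3) gives

$$(0.28-0.0125t^2)(2.54-\Pi_2)=0.001785+(1-t)\,p_2,$$

where

$$\begin{aligned}p_2&=1.06625t^4+7.90825t^3-4.468375t^2+0.708375t+0.015475\\&\ge t\,(7.9t^2-4.5t+0.7).\end{aligned}$$

The quadratic has negative discriminant, so $\Pi_2\le2.54$.

Finally, equation (4.6) gives

$$\Pi_3+0.113=0.003\,t+(1-t)\big\{2.7\,t\,(t-0.2)^2+2.98t^2-1.158t+0.113\big\}.$$

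Since $1.158^2<4\times2.98\times0.113$, we conclude that $\Pi_3\ge-0.113$.

## References

[1] M G Kuzyk, Physical limits on electronic nonlinear molecular susceptibilities, *Phys. Rev. Lett.* **85** (2000) 1218; erratum **90** (2003) 039902.

[2] M G Kuzyk, Fundamental limits on third-order molecular susceptibilities, *Opt. Lett.* **25** (2000) 1183.

[3] M G Kuzyk, J Pérez-Moreno and S Shafei, Sum rules and scaling in nonlinear optics, *Phys. Rep.* **529** (2013) 297.

[4] R Lytel, Physics of the fundamental limits of nonlinear optics: a theoretical perspective, arXiv:1607.03934.

[5] B Champagne and B Kirtman, *Phys. Rev. Lett.* **95** (2005) 109401; reply by M G Kuzyk, *ibid.* 109402.

[6] S Shafei and M G Kuzyk, The paradox of the many-state catastrophe of fundamental limits and the three-state conjecture, arXiv:1306.0937.

[7] J Zhou, U B Szafruga, D S Watkins and M G Kuzyk, Studies on optimizing potential energy functions for maximal intrinsic hyperpolarizability, arXiv:0704.1687.

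[8] T J Atherton, J Lesnefsky, G A Wiggers and R G Petschek, Maximizing the hyperpolarizability poorly determines the potential, arXiv:1010.4919.

[9] C J Burke, T J Atherton, J Lesnefsky and R G Petschek, Optimizing the second hyperpolarizability with minimally-parametrized potentials, arXiv:1212.4069.

[10] M C Kuzyk and M G Kuzyk, Monte Carlo studies of the fundamental limits of the intrinsic hyperpolarizability, arXiv:0708.1219.

[11] R Lytel, S Mossman, E Crowell and M G Kuzyk, Exact fundamental limits of the first and second hyperpolarizabilities, *Phys. Rev. Lett.* **119** (2017) 073902.

[12] A Dalgarno and J T Lewis, *Proc. R. Soc. A* **233** (1955) 70.

[13] G A Wiggers and R G Petschek, *Opt. Lett.* **32** (2007) 942.

[14] M G Kuzyk, *Phys. Rev. A* **72** (2005) 053819.

[15] E M Harrell and J Stubbe, *Trans. Amer. Math. Soc.* **349** (1997) 1797.

[16] X Han, S A Hartnoll and J Kruthoff, *Phys. Rev. Lett.* **125** (2020) 041601.

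[17] S Banach, *Studia Math.* **7** (1938) 36.

[18] I W Herbst and B Simon, *Phys. Rev. Lett.* **41** (1978) 67.

[19] J M Combes and L Thomas, *Commun. Math. Phys.* **34** (1973) 251.

[20] S Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[21] M Gromov and V D Milman, *Amer. J. Math.* **105** (1983) 843.
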